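\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem-non}{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Depth of Free Energy Wells in Sparse PCA\\ at Every Temperature and Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the hard regime of sparse PCA with dimension $n$, sparsity $k$ and signal strength $\lambda$, the best known algorithms take time $\exp(\tilde O(d))$, where $d=k^2/(\lambda^2n)$. Ben Arous, Wein and Zadik showed that the Gibbs measures on $m$-sparse vectors have free energy wells of depth $\tilde\Omega(d)$, provided $m\le k$ or $\lambda\ll(k/n)^{1/4}$. We remove this proviso and determine the depth. At every inverse temperature $\beta$ it is $\tilde\Theta(\sqrt{dm}\,\max\{1,\beta\sqrt{m/n}\})$, and we find its leading constant except at the lower edge of the range of $m$. We deduce the Overlap Gap Property throughout the hard regime, and a tight hitting time lower bound for Markov chains that may change both their sparsity and their temperature. The proofs use no second moment computation. They rest on the fact that the expected Gibbs weight of a configuration is a log-concave function of any perturbation of the Hamiltonian.
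\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Model}

Write $S_m$ for the set of vectors in $\{0,1\}^n$ with exactly $m$ ones. The task is to recover $x\in S_k$ from
\[ Y=\frac{\lambda}{k}xx^\top+W, \]
where $\lambda>0$ and $W$ is symmetric, with independent entries $W_{ij}\sim\mathcal N(0,1/n)$ for $i<j$ and $W_{ii}\sim\mathcal N(0,2/n)$. Set
\[ d:=\frac{k^2}{\lambda^2n}. \]
In the \emph{hard regime} $\sqrt{k/n}\ll\lambda\ll\min\{1,k/\sqrt n\}$, recovery is possible in time $\exp(\tilde O(d))$ \cite{DKWB,HSV}, and this is conjectured to be optimal \cite{DKWB,BWZ}.

The MCMC approach is to run a local Markov chain whose stationary law is
\[ \mu_\beta(v)\propto\exp(\beta\,v^\top Yv),\qquad v\in S_m. \]
The user chooses the inverse temperature $\beta\ge0$ and the sparsity $m$ (called $k'$ in \cite{BWZ}). The useful, or \emph{informative}, values of $m$ are $d\log n\le m\le\lambda^2n/\log n$. A free energy well of depth $D$ traps every such chain, started from the Gibbs measure inside the well, for time about $e^D$.

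\subsection{Our Contributions}

The main theorem of Ben Arous, Wein and Zadik \cite{BWZ} gives a well of depth $\tilde\Omega(d)$ for every $\beta$ and every informative $m$, under the extra hypothesis that $m\le k$ or $\lambda\ll(k/n)^{1/4}$. They ask whether this hypothesis can be removed. We remove it, and we replace $\tilde\Omega(d)$ by the true depth. Define
\begin{equation}\label{eq:params}
L:=\log\frac{en}{m},\qquad \beta_c:=\sqrt{\frac{nL}{m}},\qquad \tau:=\max\Big\{1,\frac{\beta}{\beta_c}\Big\}.
\end{equation}

\begin{theorem-non}[Main result, informal]
Throughout the hard regime, for every informative $m$ and every $\beta\ge0$, with high probability there is a free energy well of depth
\[ \Omega\big(\tau\sqrt{dm}\,L^{3/2}\big). \]
This is optimal up to a constant factor if $m\le n^{1-\Omega(1)}$, and up to a factor $O(\sqrt{\log n})$ in all cases. If $m=\omega(dL)$, the depth of these wells is given up to a factor $1+o(1)$ by an explicit formula.
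\end{theorem-non}

Since $m\ge d\log n$, the depth is always $\Omega(d)$. Usually it is much larger: the chains above can match the runtime $\exp(\tilde O(d))$ only if $m=\tilde O(d)$ and $\beta=\tilde O(\beta_c)$. For the posterior distribution, where $m=k$ and $\beta=\lambda n/(2k)$, the depth is $\Omega(k\log(n/k))$, which is the exponent of exhaustive search.

We have three further results.
\begin{itemize}
\item The Overlap Gap Property holds without the condition $m\ll(k^2n/\lambda^2)^{1/3}$ required in \cite{BWZ} (Theorem~\ref{thm:ogp}).
\item Chains that change their sparsity were left open in \cite{BWZ}. We show that they need time $\exp(\Omega(d\log^2(en/d)))$, even if they also change their temperature (Theorem~\ref{thm:vary}). For simulated tempering with the ideal weights, this holds from a uniformly random start.
\item The hitting time bound of \cite{BWZ} covers all local chains with stationary law $\mu_\beta$, and it is expected there to persist under a uniformly random start. For this full class of chains, that is false (Proposition~\ref{prop:cold}). For the Metropolis chain itself the question remains open.
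\end{itemize}

\subsection{Prior Work}

\paragraph{Barriers for MCMC.} The high-temperature bound of \cite{BWZ} adapts a symmetry argument of Ben Arous, Gheissari and Jagannath \cite{BGJ}, later extended to general Gaussian additive models in \cite{FP}. Bounds of this kind deteriorate as $\beta$ grows. The low-temperature bound of \cite{BWZ} uses the second moment method. Gamarnik, Jagannath and Sen \cite{GJS} treat $k=\Theta(n)$ through the Parisi formula. Local search with varying sparsity succeeds in the easy regime \cite{LSTZ}. Evidence for hardness based on low-degree polynomials is given in \cite{SW,SoW}.

\paragraph{Comparison to \cite{CSZ}.} The closest later work is by Chen, Sheehan and Zadik. For $m=k$ and sufficiently low temperature, they show that the threshold for polynomial-time success of local MCMC is, in our normalization, $\lambda=\tilde\Theta(\min\{k^{3/2}/\sqrt n,\sqrt{n/k}\})$. Their lower bound uses a conditional second moment method and also covers tensors. In the matrix case, our results extend it to all temperatures (Remark~\ref{rem:csz}) and give its analogue for every $m$.

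\paragraph{Related ideas.} At zero temperature, our formula agrees with the first moment curve of \cite{BWZ}. Its dependence on $\beta$ is that of the random energy model \cite{Der}, in line with the replica analysis of the pure noise problem by Erba, Krzakala, P\'erez and Zdeborov\'a \cite{EKPZ}. Log-concavity has been used before for Gaussian free energies and maxima. Aronow and Lopatto \cite{AL} pin a configuration by transitivity and apply Pr\'ekopa's theorem to study fluctuations in the Sherrington--Kirkpatrick model. Mulgund \cite{Mul} uses a tangent inequality for log-concave Gaussian probabilities; see also \cite{Chen} for a related convexity principle. We also use planting, as in \cite{ACO}, and cavity increments, as in \cite{ASS}.

\subsection*{Notation}
All parameters may depend on $n$. The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of $\log n$. As in \cite{BWZ}, $\ll$ hides factors $n^{o(1)}$; it does not appear in our formal statements. ``With high probability'' means with probability $1-o(1)$. Unless stated otherwise, $c,C$ are positive universal constants. We write $y^+=\max\{y,0\}$ and identify a binary vector with its support.

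\section{Preliminaries}

\subsection{Free Energy Wells}

\begin{definition}[\cite{BWZ}]
For $\ell>0$ let $A=\{v\in S_m:\ip{v,x}<\ell\}$ and $B=\{v\in S_m:\ell\le\ip{v,x}\le2\ell\}$. The depth of the free energy well at overlap $\ell$ is
\[ D_{\beta,\ell}:=\log\mu_\beta(A)-\log\mu_\beta(B), \]
with $D_{\beta,\ell}=+\infty$ if $B$ is empty.
\end{definition}

Call a chain \emph{local} if each step changes at most two coordinates. A local chain with stationary law $\mu_\beta$, started from $\mu_\beta(\cdot\,|\,A)$, leaves $A$ within $t$ steps with probability at most $te^{-D_{\beta,\ell}}$ when $\ell\ge1$ \cite[Proposition 2.2]{BWZ}.

The boosting step of \cite{DKWB,BWZ} recovers $x$ from a vector $v\in S_m$ whose overlap is a large enough multiple of $\sqrt{dm\log n}$. Accordingly, $m$ is \emph{informative} if $\sqrt{dm\log n}\le\min\{k,m\}$, which is the range given above. An overlap $\ell$ is \emph{informative} if $\max\{1,km/n\}\ll\ell\le\frac12\sqrt{dm\log n}$.

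The signal enters $\mu_\beta$ only through the overlap. Define the pure noise partition functions
\[ Z_j:=\sum_{v\in S_m:\,\ip{v,x}=j}e^{\beta v^\top Wv},\qquad Z:=\sum_jZ_j. \]
Then
\begin{equation}\label{eq:profile}
\mu_\beta(\ip{v,x}=j)\propto e^{\beta\lambda j^2/k}Z_j.
\end{equation}

\subsection{Overlap Gap Property}

\begin{definition}[\cite{BWZ}]
The $m$-Overlap Gap Property ($m$-OGP) holds with gap $(\zeta_1,\zeta_2)$, for integers $\zeta_2>\zeta_1+2$, if some set $\{v\in S_m:v^\top Yv\ge r\}$ contains a vector with $\ip{v,x}\le\zeta_1$, a vector with $\ip{v,x}\ge\zeta_2$, and no vector with overlap strictly in between.
\end{definition}

\subsection{Gaussian Tools}

We use the following standard facts. The first is \cite[Theorem 6]{Pre}; for the others see, e.g., \cite{Tal}.
\begin{itemize}
\item[(G1)] If $f(y,s)$ is log-concave on $\mathbb R^p\times\mathbb R$, then $s\mapsto\int f(y,s)\,dy$ is log-concave.
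\item[(G2)] Let $(X_i)$ be a centered Gaussian vector with covariance $\Sigma$, and let $c_i>0$ be constants. If $\sigma,\sigma'$ are independent samples from the weights proportional to $c_ie^{X_i}$, then $\E X_\sigma=\E[\Sigma_{\sigma\sigma}-\Sigma_{\sigma\sigma'}]$. If the centered Gaussian vector $(X_i')$ has the same variances and entrywise larger covariances, then $\E\log\sum_ic_ie^{X_i}\ge\E\log\sum_ic_ie^{X_i'}$.
\item[(G3)] Let $(X_1,\dots,X_N)$ be a centered Gaussian vector with variances at most $s^2$. Then $\E\max_iX_i\le s\sqrt{2\log N}$, and $\log\sum_ie^{X_i}$ deviates from its mean by more than $y$ with probability at most $2e^{-y^2/(2s^2)}$. For independent standard Gaussians, $\E\max_iX_i\ge\sqrt{2\log N}-C$.
\end{itemize}

\section{Main Results}

\subsection{Overview}

In addition to \eqref{eq:params}, define
\[ \Lambda=\Lambda(\ell):=\log\frac{\ell n}{km},\qquad \ell_*:=\sqrt{dmL}. \]
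The fraction of $S_m$ at overlap $\ell$ is roughly $e^{-\ell\Lambda}$. We show that the noise multiplies this entropic cost by exactly $\tau$, to leading order. The cost competes with the signal term in \eqref{eq:profile}, and the two balance at the scale $\ell_*$, because
\begin{equation}\label{eq:ident}
\frac{\beta\lambda j^2}{k}=\frac{\beta}{\beta_c}\cdot\frac{Lj^2}{\ell_*},\qquad
\Lambda(\ell_*)=\log\frac{\beta_c}{\lambda}\ge\frac{L-1}{2}+\log\frac1\lambda.
\end{equation}
Some of our statements assume the following condition, which covers the whole hard regime:
\begin{equation}\label{eq:H}
\lambda=o(1)\qquad\text{and}\qquad1\le d\le k.\tag{H}
\end{equation}

\subsection{Proof Techniques}

At low temperature, $\log Z$ and $\log Z_\ell$ are of order $\tau mL$, while their difference is only of order $\tau\ell L$. Estimating them separately therefore takes high precision. We instead bound directly how the Gibbs measure responds to a perturbation.

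Let $R$ be the normalized overlap of two samples from the pure noise Gibbs measure. By (G1), the logarithm of the expected Gibbs weight of a fixed vector lies below its tangent line. For an external field, the slope of this line is governed by $\E[1-R]$, and integration by parts gives $\E[1-R]\le1/\tau$. Hence a field on the support of $x$ must be $\tau$ times stronger than entropy alone suggests before it produces overlap $\ell$. This gives the lower bound on the depth.

For the upper bound, we first apply the same inequality to a large field, whose effect can be bounded from below by planting. This shows $\E[1-R]\ge(1-o(1))/\tau$. With this estimate we bound the free energy cost of deleting $\ell$ ones from the configuration, and the gain from adding $\ell$ ones inside $x$.

\subsection{Depth of the Wells}

The lower bound is non-asymptotic and places no restriction on $\lambda$, $m$ or $\beta$.

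\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1)$ there are $K_\eps>1$ and $c_\eps>0$ with the following property. For all $1\le k,m\le n$, $\lambda>0$, $\beta\ge0$ and $\ell\ge K_\eps km/n$, with probability at least $1-4e^{-c_\eps\ell\Lambda}$,
\[ D_{\beta,\ell}\ge(1-\eps)\,\tau\ell\Lambda-\frac{4\beta\lambda\ell^2}{k}. \]
\end{theorem}

The next theorem gives the exact asymptotics.

\begin{theorem}\label{thm:exact}
Let $m=o(n)$, and let $\ell$ be an integer with $1\le\ell\le k$, $\ell=o(m)$ and $\Lambda=\Lambda(\ell)=\Omega(L)$. For every $\beta\ge0$, with high probability,
\begin{equation}\label{eq:exact}
\log(Z/Z_\ell)=(1+o(1))\,\tau\ell\Lambda.
\end{equation}
If also $2\ell\le k$, then for every $\lambda>0$, with high probability,
\begin{equation}\label{eq:exactD}
D_{\beta,\ell}^+=\min\{V(\ell),V(2\ell)\}^++o(\tau\ell L),\qquad\text{where }V(j):=\tau\Lambda j-\frac{\beta\lambda j^2}{k}.
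\end{equation}
\end{theorem}

By \eqref{eq:ident}, the condition $\Lambda=\Omega(L)$ is automatic when $\lambda=o(1)$ and $\ell=\Theta(\ell_*)$. At this scale we obtain the following.

\begin{corollary}\label{cor:main}
Let $\beta\ge0$ be arbitrary.
\begin{itemize}
\item[(a)] There is a universal $\lambda_0>0$ such that for $\lambda\le\lambda_0$, any $1\le m\le n$ and $\ell=\ell_*/32$, with probability at least $1-4e^{-c\ell_*L}$,
\[ D_{\beta,\ell}\ge\frac{\tau\ell_*L}{256}=\frac{1}{256}\,\tau\sqrt{dm}\,L^{3/2}. \]
\item[(b)] Assume \eqref{eq:H} and let $m$ be informative. With high probability, all $\ell$ with $\max\{1,km/n\}\le\ell\le\frac12\sqrt{dm\log n}$ satisfy $D_{\beta,\ell}\le C\tau L\sqrt{dm\log n}$.
\end{itemize}
\end{corollary}

In the hard regime the overlap in (a) is informative, since $\ell_*\ge\sqrt{d\log n}$ and $\ell_*\ge km/(\lambda n)$. The first inequality also shows that (a) holds with high probability.

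\begin{remark}
Assume \eqref{eq:H}, let $m=\omega(dL)$ be informative, and let $\beta\ge\beta_c$. Put $\Lambda_*=\log(\beta_c/\lambda)$, which lies in $[L/2,L]$ for large $n$. Among $\ell=\Theta(\ell_*)$, the formula \eqref{eq:exactD} is maximized at $\ell\sim\Lambda_*\ell_*/(3L)$, where
\[ D_{\beta,\ell}=\Big(\frac29+o(1)\Big)\,\frac{\beta km}{\lambda n}\cdot\frac{\Lambda_*^2}{L}. \]
\end{remark}

\begin{remark}\label{rem:csz}
Theorem~\ref{thm:lower} also applies outside the hard regime. For $\ell=\ell_*/L$ the signal term is at most $4\tau\ell$. So there is a well of depth $\omega(\log n)$ at every temperature once $\ell_*\ge\max\{1,km/n\}\log^3n$. For $m=k$ this condition is, up to logarithms, $\lambda\le\min\{k^{3/2}/\sqrt n,\sqrt{n/k}\}$. Thus the low-temperature threshold of \cite{CSZ} is a barrier at all temperatures.
\end{remark}

\subsection{Overlap Gap Property}

\begin{theorem}\label{thm:ogp}
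Assume \eqref{eq:H} and $\ell_*=o(\min\{k,m\})$. With high probability the $m$-OGP holds with $\zeta_2-\zeta_1\ge\ell_*/32$.
\end{theorem}

The hypothesis on $\ell_*$ holds whenever $m$ lies in the informative range with a diverging factor to spare at both ends.

\subsection{Varying Sparsity, Temperature and Initialization}

Let $\mathcal T\subset[0,\infty)$ be a deterministic set of $n^{O(1)}$ inverse temperatures. Consider a probability measure on $\{0,1\}^n\times\mathcal T$ of the form
\[ \pi(v,\beta)\propto w(\|v\|_0,\beta)\,e^{\beta v^\top Yv}, \]
where the weights $w\ge0$ are arbitrary and may depend on $Y$. A local chain may now change $\beta$ arbitrarily at each step. Write $\ell(m)=\ell_*/32$ as a function of $m$, and let
\[ \mathcal A:=\{(v,\beta):v=0\text{ or }\ip{v,x}<\ell(\|v\|_0)\}. \]
Every nonzero vector in $\mathcal A$ is below the boosting threshold.

\begin{theorem}\label{thm:vary}
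Assume \eqref{eq:H}. With high probability over $Y$, the following holds for all weights $w$, all local chains with stationary law $\pi$, and all initial laws $\pi_0$. If $\pi_0(z)\le M\pi(z\,|\,\mathcal A)$ for all $z\in\mathcal A$, then the exit time $T$ from $\mathcal A$ satisfies
\[ \Pr\{T\le t\}\le\pi_0(\mathcal A^c)+Mt\exp\big(-c\,d\log^2(en/d)\big)\qquad\text{for all }t\ge1. \]
\end{theorem}

The choice $\pi_0=\pi(\cdot\,|\,\mathcal A)$ has $M=1$. For a start that does not depend on the data, take weights under which all pairs $(\|v\|_0,\beta)$ in use are equally likely, as in ideal simulated tempering. Starting from $v=0$, or from a uniform vector of $S_m$ at $\beta=0$, then gives $M\le(n+1)|\mathcal T|$ and $\pi_0(\mathcal A^c)\le32\lambda=o(1)$, the latter by Markov's inequality.

The exponent is optimal up to a constant when $d\le n^{1-\Omega(1)}$ and $m:=\lceil d\log n\rceil\le k$. Indeed, simple random walk on $S_m$ reaches a subset of $x$ in expected time at most $mn^{2m}$ \cite[Appendix A.1]{BWZ}.

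Some condition on the initial law is necessary.

\begin{proposition}\label{prop:cold}
Let $k,m=o(n)$ and $\beta\ge5\sqrt{n/m}\,\log n$. Let $\ell\ge1$ be an integer with $\ell\log n=o(\min\{k,m\})$. There is a local chain on $S_m$, reversible for $\mu_\beta$, that with high probability reaches overlap at least $\ell$ within $n^4$ steps from a uniformly random start.
\end{proposition}

If $m$ is informative with a factor $\omega(\log^2n)$ to spare, $\ell$ can be taken above the boosting threshold. The chain is defined using $x$, so it is not an efficient algorithm. It shows that locality and stationarity alone cannot give a lower bound from a uniform start.

\subsection{Discussion and Future Directions}

The main problem we leave open is a lower bound for the low-temperature Metropolis chain from a uniform start. By Proposition~\ref{prop:cold}, a proof must use the specific transition rule. The analogous question for tensor PCA is also open; see Das and Schramm \cite{DS}. Their work also shows that averaging a trajectory can extract the signal while the chain stays at low overlap. Our bounds concern hitting times and do not rule out such procedures.

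\section{Auxiliary Results on the Pure Noise Model}\label{sec:aux}

We assume $m<n$, since for $m=n$ the set $B$ in Theorem~\ref{thm:lower} is empty. Put $G=\sqrt n\,W$, $G(v)=v^\top Gv$ and $b=\beta/\sqrt n$. Then $\E[G(u)G(v)]=2\ip{u,v}^2$ and $\tau=\max\{1,b\sqrt{m/L}\}$. Let
\[ N:=\binom nm,\qquad\theta:=b/\tau,\qquad a:=\theta^2m. \]
We have $m(L-1)\le\log N\le mL$. Also $a\le L$, with equality if $\tau>1$.

We allow a random external field. For $t\ge0$ let $G_t(v)=G(v)+\sqrt t\,\ip{g,v}$, where $g$ is an independent standard Gaussian vector. For $h:S_m\to\mathbb R$ define the probability measure
\[ \nu_h(v)\propto\exp\big(bG_t(v)+h(v)\big),\qquad v\in S_m. \]
Let $\sigma,\sigma'$ be independent samples from $\nu_0$, and set
\[ R:=\ip{\sigma,\sigma'}/m,\qquad\alpha:=\E[1-R]. \]
Here $\E$ averages over both the disorder and the samples. The law of $(\sigma,\sigma')$ is invariant under permutations of the coordinates. Hence $\sigma$ is uniform on $S_m$, $R$ is independent of $\sigma$, and
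\begin{equation}\label{eq:mean}
\E[\sigma'\,|\,\sigma=v,R]=Rv+(1-R)\frac{m}{n-m}(\mathbf 1-v).
\end{equation}

\begin{lemma}\label{lem:tangent}
For every deterministic $h$ and every $v\in S_m$,
\[ \E\,\nu_h(v)\le\frac1N\exp\big(h(v)-\E[h(\sigma')\,|\,\sigma=v]\big). \]
In particular, if $h$ is linear with nonnegative coefficients, then
\begin{equation}\label{eq:linear}
\E\,\nu_h(v)\le N^{-1}e^{\alpha h(v)}.
\end{equation}
\end{lemma}

\begin{proof}
Since log-sum-exp is convex, $\log\nu_{sh}(v)$ is jointly concave in $(G,g,s)$. The Gaussian density is log-concave, so $\phi(s):=\log\E\,\nu_{sh}(v)$ is concave by (G1). Thus $\phi(1)\le\phi(0)+\phi'(0)$. We have $\phi(0)=-\log N$ and
\[ \phi'(0)=N\,\E\Big[\nu_0(v)\Big(h(v)-\sum_u\nu_0(u)h(u)\Big)\Big]=h(v)-\E[h(\sigma')\,|\,\sigma=v]. \]
For linear $h$ with nonnegative coefficients, \eqref{eq:mean} gives $\E[h(\sigma')\,|\,\sigma=v]\ge(1-\alpha)h(v)$.
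\end{proof}

\begin{lemma}\label{lem:alpha-upper}
If $t=0$, then $\alpha\le\E[1-R^2]\le1/\tau$.
\end{lemma}

\begin{proof}
Since $0\le R\le1$, we have $\alpha\le\E[1-R^2]\le1$. This settles the case $\tau=1$. Otherwise, (G2) and (G3) give
\[ 2bm^2\,\E[1-R^2]=\E\,G(\sigma)\le\E\max_{v\in S_m}G(v)\le2m\sqrt{mL}, \]
which is the claim.
\end{proof}

These two lemmas suffice for Theorem~\ref{thm:lower}. The next one shows that Lemma~\ref{lem:alpha-upper} is sharp, uniformly in the temperature.

\begin{lemma}\label{lem:alpha-lower}
For every $\delta\in(0,1/2)$ there is $\eta>0$ such that if $m\le\eta n$ and $t\le\eta m$, then $\alpha\ge(1-2\delta)/\tau$ for all $b\ge0$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in the other parameters. Note that $L\ge\log(1/\eta)$.

Fix $v\in S_m$ and write $r=r(u)=\ip{u,v}/m$. The number of $u\in S_m$ with $i$ ones outside $v$ is at most $\binom mi(en/i)^i\le\binom mie^{iL+m}$. Therefore
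\begin{equation}\label{eq:count}
\sum_{u\in S_m}e^{-(1-r(u))mL}\le e^{2m}.
\end{equation}
In particular, $U:=\{u:r(u)>1-\delta^2\}$ has at most $e^{\delta^2mL+2m}$ elements. Set
\[ y:=L-(1-2\delta)a+\delta^2L\ge2\delta L,\qquad h(u):=\tau y\ip{u,v}. \]
By \eqref{eq:linear},
\begin{equation}\label{eq:U-upper}
\log\E\,\nu_h(U)\le m\big(\alpha\tau y-L+\delta^2L+3\big).
\end{equation}

We bound the same quantity from below by planting $v$. The variable $G(u)-G(u\cap v)$ has variance $2m^2(1-r^2)$. So by \eqref{eq:count}, the variables
\[ X(u):=\theta\big(G(u)-G(u\cap v)\big)-(1-r)mL-(1-r^2)am \]
satisfy $\E\sum_ue^{X(u)}\le e^{2m}$. There are at most $2^m$ sets $u\cap v$. By (G3) and Markov's inequality, the event $\mathcal E$ that
\[ \max_u|G(u\cap v)|\le Cm^{3/2},\qquad\max_u|\ip{g,u}|\le Cm\sqrt L,\qquad\sum_ue^{X(u)}\le Ce^{2m} \]
has probability at least $1/2$ for a suitable $C$. Since $\theta\le\sqrt{L/m}$ and $t\le\eta m$, both $\theta G(u\cap v)$ and $\theta\sqrt t\ip{g,u}$ are $o(mL)$ on $\mathcal E$, uniformly in $u$.

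Let $\kappa=2(1-\delta)\theta$. Let $\omega(u)$ be the unnormalized weight of $u$ in $\nu_h$ after $G$ is replaced by $G+\kappa vv^\top$. On $\mathcal E$,
\[ \frac1\tau\log\omega(u)=X(u)+mf(r)+o(mL), \]
where
\[ f(r):=(1-r)L+(1-r^2)a+2(1-\delta)ar^2+yr. \]
By the choice of $y$,
\[ f(1)-f(r)=(1-r)\big(\delta^2L+(1-2\delta)ar\big), \]
which is at least $\delta^4L$ for $u\notin U$. As $X(v)=0$, for small $\eta$ we get
\[ \sum_{u\notin U}\Big(\frac{\omega(u)}{\omega(v)}\Big)^{1/\tau}\le Ce^{2m-\delta^4mL+o(mL)}\le1. \]
Since $\tau\ge1$, this implies $\sum_{u\notin U}\omega(u)\le\omega(v)$. So on $\mathcal E$ the shifted measure gives $U$ mass at least $1/2$.

The density of $G$ is proportional to $e^{-\|G\|_F^2/4}$. Hence for every $\Psi\ge0$,
\[ \E\,\Psi(G,g)=\E\big[\Psi(G+\kappa vv^\top,g)\,e^{-\kappa G(v)/2-\kappa^2m^2/4}\big]. \]
Take $\Psi=\nu_h(U)$ and restrict the right side to $\mathcal E$, where $\kappa G(v)=o(mL)$. This gives
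\[ \log\E\,\nu_h(U)\ge-(1-\delta)^2am-o(mL). \]
Comparing with \eqref{eq:U-upper}, for small $\eta$,
\[ \alpha\tau y\ge L-(1-\delta)^2a-2\delta^2L\ge y-4\delta^2L\ge(1-2\delta)y.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower} - Lower Bound on the Depth}

\begin{proposition}\label{prop:lower}
Let $\delta\in(0,1)$, and let $\ell>0$ satisfy $\Lambda\ge\frac2\delta\log\frac e\delta$. Put $s=(1-\delta)\tau\Lambda$. With probability at least $1-4e^{-\delta^2\ell\Lambda/2}$,
\begin{equation}\label{eq:star}
\sum_{j\ge\delta\ell}e^{s(j-\delta\ell)}Z_j\le\sum_{j<\delta\ell}Z_j.
\end{equation}
\end{proposition}

\begin{proof}
Take $t=0$ and $h(v)=s\ip{v,x}$. For $j\ge\delta\ell$, the fraction of $S_m$ at overlap $j$ is at most
\[ \binom kj\Big(\frac mn\Big)^j\le\Big(\frac{ekm}{jn}\Big)^j\le\Big(\frac e\delta\,e^{-\Lambda}\Big)^j. \]
Lemma~\ref{lem:alpha-upper} gives $\alpha s\le(1-\delta)\Lambda$. So by \eqref{eq:linear},
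\[ \E\,\nu_h(\ip{v,x}\ge\delta\ell)\le\sum_{j\ge\delta\ell}\Big(\frac e\delta\,e^{-\delta\Lambda}\Big)^j\le\sum_{j\ge\delta\ell}e^{-j\delta\Lambda/2}\le2e^{-\delta^2\ell\Lambda/2}. \]
By Markov's inequality, $\nu_h(\ip{v,x}\ge\delta\ell)\le1/2$ with the stated probability. In that case
\[ \sum_{j\ge\delta\ell}e^{sj}Z_j\le\sum_{j<\delta\ell}e^{sj}Z_j\le e^{s\delta\ell}\sum_{j<\delta\ell}Z_j.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\delta=\eps/2$, $K_\eps=(e/\delta)^{2/\delta}$ and $c_\eps=\delta^2/2$. By \eqref{eq:profile} and \eqref{eq:star},
\[ \frac{\mu_\beta(B)}{\mu_\beta(A)}\le e^{4\beta\lambda\ell^2/k}\,\frac{\sum_{j\ge\ell}Z_j}{\sum_{j<\delta\ell}Z_j}\le\exp\Big(\frac{4\beta\lambda\ell^2}{k}-(1-\delta)^2\tau\ell\Lambda\Big), \]
and $(1-\delta)^2\ge1-\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact} - Exact Asymptotics}

The upper bound is proved in expectation.

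\begin{proposition}\label{prop:upper}
For every $\eps>0$ there is $\eta>0$ with the following property. If $m\le\eta n$ and $\ell$ is an integer with $km/n\le\ell\le\min\{k,\eta m\}$, then for all $\beta\ge0$,
\[ \E\log(Z/Z_\ell)\le\tau\ell(\Lambda+\eps L). \]
\end{proposition}

\begin{proof}
Again $o(1)$ tends to $0$ with $\eta$, uniformly in the other parameters. The hypotheses imply $k\le\eta n$ and $m\ge1/\eta$.

Keep $b$ fixed. By the \emph{system} $(n',m')$ we mean the model of Section~\ref{sec:aux} in dimension $n'$ with sparsity $m'$. Write $F(n',m')=\E\log\sum_ve^{bG(v)}$ for its free energy. We only use systems with $n-k-1\le n'\le n$ and $m-\ell\le m'\le m$. Their values of $L,\tau,a$ agree up to factors $1+o(1)$ with those of $(n,m)$, and we reserve these letters for $(n,m)$. By Lemmas~\ref{lem:alpha-upper} and~\ref{lem:alpha-lower}, each such system satisfies
\begin{equation}\label{eq:both}
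\alpha\ge\frac{1-o(1)}{\tau}\quad\text{for }0\le t\le4\ell,\qquad\E[1-R^2]\le\frac{1+o(1)}{\tau}\quad\text{for }t=0.
\end{equation}
We will prove
\begin{align}
F(n,m)-F(n-k,m)&\le o(\tau\ell L),\label{eq:s1}\\
F(n-k,m)-F(n-k,m-\ell)&\le\tau\ell\big(L+2a+o(L)\big),\label{eq:s2}\\
\E\log Z_\ell-F(n-k,m-\ell)&\ge\tau\ell\big(\log(k/\ell)+2a-o(L)\big).\label{eq:s3}
\end{align}
These imply the proposition, because $F(n,m)=\E\log Z$ and $L-\log(k/\ell)=\Lambda+1$.

\medskip\noindent\emph{Step 1: lowering the dimension.}
In the system $(n',m)$ with $t=0$, let $h_s(v)=-sv_{n'}$. Lemma~\ref{lem:tangent} and \eqref{eq:mean} give $\E\,\nu_{h_s}(v_{n'}=1)\le(m/n')e^{-\alpha s}$. Differentiating $\E\log\sum_ve^{bG(v)+h_s(v)}$ in $s$, we obtain
\[ F(n',m)-F(n'-1,m)=\int_0^\infty\E\,\nu_{h_s}(v_{n'}=1)\,ds\le\frac{m}{n'\alpha}. \]
Sum over $n-k<n'\le n$. By \eqref{eq:both} the total is $O(\tau km/n)=O(\tau\ell)$, which proves \eqref{eq:s1}.

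\medskip\noindent\emph{Step 2: lowering the sparsity.}
Let $n'=n-k$ and $m-\ell\le m'<m$. For \eqref{eq:s2} it suffices to show
\begin{equation}\label{eq:chem}
F(n',m'+1)-F(n',m')\le\tau\big(L+2a+o(L)\big).
\end{equation}
Let $P$ and $Q$ be the partition functions of $(n',m'+1)$ and $(n',m')$. Let $P_i$ be the part of $P$ coming from vectors that contain $i$, and $Q_i$ the part of $Q$ coming from vectors that do not. For $\zeta\in(0,1]$ we have $m'+1=\sum_iP_i/P\le\sum_i(P_i/P)^\zeta$. Since $Q_i\le Q$,
\[ (P/Q)^\zeta\le\frac1{m'+1}\sum_i(P_i/Q_i)^\zeta. \]
For the rest of this step, $\nu_h$, $R$ and $\alpha$ refer to the system $(n'-1,m')$ with $t=0$. The vector $z=(G_{n'j})_{j<n'}$ is standard Gaussian and independent of that system. We have
\[ P_{n'}/Q_{n'}=e^{bG_{n'n'}}\,\Xi,\qquad\text{where }\ \Xi:=\sum_u\nu_0(u)e^{f(u)},\quad f(u):=2b\ip{z,u}. \]
By symmetry and Jensen's inequality,
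\begin{equation}\label{eq:frac}
F(n',m'+1)-F(n',m')\le\frac1\zeta\Big(\log\frac{n'}{m'+1}+\zeta^2b^2+\log\E\,\Xi^\zeta\Big).
\end{equation}

We now bound the tail of $\Xi$. Fix $s\in\mathbb R$, condition on $z$, and put $h=\max\{f,s\}$. If $\Xi\ge2e^s$, then $\nu_h(f\le s)\le e^s/\Xi\le1/2$. Hence
\[ \Pr\{\Xi\ge2e^s\,|\,z\}\le2\,\E[\nu_h(f>s)\,|\,z]. \]
Let $\bar f(v)=\frac{m'}{n'-1-m'}f(\mathbf 1-v)$. Suppose $f(v)>s$. Using $h\ge s$, $h\ge f$ and \eqref{eq:mean},
\begin{align*}
h(v)-\E[h(\sigma')\,|\,\sigma=v,R,z]&\le\min\big\{f(v)-s,\ (1-R)(f(v)-\bar f(v))\big\}\\
&\le(1-R)(f(v)-s)+R(1-R)(f(v)-\bar f(v)).
\end{align*}
The last step bounds a minimum by a convex combination. Put $\alpha'=\E[R(1-R)]$, so that $\alpha+\alpha'=\E[1-R^2]$. Apply Lemma~\ref{lem:tangent}, extend the sum over $\{f>s\}$ to all $v$, and average over $z$. Every $v$ contributes equally, so
\[ \Pr\{\Xi\ge2e^s\}\le Me^{-\alpha s},\qquad M:=2\,\E\exp\big((\alpha+\alpha')f(v)-\alpha'\bar f(v)\big). \]
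The variables $f(v)$ and $\bar f(v)$ are independent centered Gaussians, with variances $4b^2m'$ and $o(b^2m)$. By \eqref{eq:both}, $1\le M\le e^{2a+o(L)}$.

Thus $\xi:=(\Xi/2)^\alpha/M$ satisfies $\Pr\{\xi\ge y\}\le1/y$ for all $y>0$, and so $\E\,\xi^p\le1/(1-p)$ for $0<p<1$. Take $p=1-1/L$ and $\zeta=p\alpha$. Then
\[ \E\,\Xi^\zeta\le2ML\le e^{2a+o(L)}. \]
By \eqref{eq:both}, $1/\zeta=(1+o(1))\tau$ and $\zeta^2b^2=(1+o(1))a/m=o(L)$. Substituting in \eqref{eq:frac} gives \eqref{eq:chem}.

\medskip\noindent\emph{Step 3: adding $\ell$ planted coordinates.}
Let $m'=m-\ell$. Write a vector at overlap $\ell$ as $w+u$, where $w\subseteq x$ has $\ell$ ones and $u$ has $m'$ ones outside $x$. Then
\[ G(w+u)=G(u)+2w^\top Gu+G(w), \]
and the three processes on the right are independent. By Jensen's inequality, deleting $G(w)$ does not increase $\E\log Z_\ell$.

The middle process has covariance $4\ell m'qr$, where $q=\ip{w,w'}/\ell$ and $r=\ip{u,u'}/m'$. Let $p\in[0,1]$, and let $g,g'$ be independent standard Gaussian vectors. The process
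\[ 2\sqrt{pm'}\,\ip{g',w}+2\sqrt{(1-p)\ell}\,\ip{g,u} \]
has the same variance, and its covariance is $4\ell m'(pq+(1-p)r)\ge4\ell m'qr$. Applying (G2) conditionally on $(G(u))_u$ gives
\begin{equation}\label{eq:split}
\E\log Z_\ell\ge\Phi\big(4(1-p)\ell\big)+\E\log\sum_we^{2b\sqrt{pm'}\ip{g',w}},
\end{equation}
where $\Phi(t)=\E\log\sum_ue^{bG_t(u)}$ in the system $(n-k,m')$. By (G2) and \eqref{eq:both}, $\Phi'(t)=\frac12b^2m'\alpha\ge\frac12(1-o(1))\tau a$ for $0<t\le4\ell$. Therefore
\[ \Phi\big(4(1-p)\ell\big)\ge F(n-k,m-\ell)+\tau\ell\big(2(1-p)a-o(L)\big). \]

Let $L_1=\log(k/\ell)$, which lies in $[0,L]$. If $\tau=1$, take $p=0$. The last term of \eqref{eq:split} is then $\log\binom k\ell\ge\ell L_1$, and \eqref{eq:s3} follows.

If $\tau>1$, then $a=L$. Take $p=L_1/(2L)$, so that $2(1-p)a=2a-L_1$ and $2b\sqrt{pm'}=(1-o(1))\tau\sqrt{2L_1}$. Choosing the best coordinate in each of $\ell$ disjoint blocks of size $\lfloor k/\ell\rfloor$ shows, by (G3), that $\E\max_w\ip{g',w}\ge\ell(\sqrt{2L_1}-C)$. So the last term of \eqref{eq:split} is at least $\tau\ell(2L_1-o(L))$, and \eqref{eq:s3} follows again.
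\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $L\to\infty$, and $\Lambda\le L$ because $\ell\le k$. Let $\xi=\log(Z/Z_\ell)/(\tau\ell\Lambda)\ge0$. Proposition~\ref{prop:upper} gives $\E\xi\le1+o(1)$. Proposition~\ref{prop:lower} gives $\xi\ge(1-\delta)^2$ with high probability for each fixed $\delta$, so $\E(1-\xi)^+\to0$. Hence
\[ \E|\xi-1|=\E[\xi-1]+2\,\E(1-\xi)^+\to0, \]
which proves \eqref{eq:exact}.

For \eqref{eq:exactD}, let $w_j=e^{\beta\lambda j^2/k}Z_j/Z$, $w_A=\sum_{j<\ell}w_j$ and $w_B=\sum_{\ell\le j\le2\ell}w_j$. Then $D_{\beta,\ell}=\log w_A-\log w_B$. On the event \eqref{eq:star} we have $w_A\ge1/2$, and $Z_j\le e^{-s(j-\delta\ell)}Z$ for all $j$. The latter gives
\[ \log w_j\le-V(j)+3\delta\tau\ell L\qquad\text{for }0\le j\le2\ell. \]
By \eqref{eq:exact} at $\ell$ and at $2\ell$, we also have $\log w_j\ge-V(j)-o(\tau\ell L)$ for $j\in\{\ell,2\ell\}$.

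The function $V$ is concave with $V(0)=0$, the constant $\delta$ is arbitrary, and $\log(2\ell)=o(\tau\ell L)$. So with high probability,
\begin{gather*}
\log w_B=-\min\{V(\ell),V(2\ell)\}+o(\tau\ell L),\\
-\log2\le\log w_A\le(-V(\ell))^++o(\tau\ell L).
\end{gather*}
If $V(\ell)\ge0$, these give $D_{\beta,\ell}=\min\{V(\ell),V(2\ell)\}+o(\tau\ell L)$. If $V(\ell)<0$, they give $D_{\beta,\ell}\le o(\tau\ell L)$. In both cases \eqref{eq:exactD} holds.
\end{proof}

\section{Proof of Corollary~\ref{cor:main} and Theorem~\ref{thm:ogp} - The Hard Regime}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) By \eqref{eq:ident}, for small $\lambda_0$ the overlap $\ell=\ell_*/32$ has $\Lambda\ge\max\{L/2,\log K_{1/2}\}$, and $4\beta\lambda\ell^2/k\le\tau\ell L/8$. Theorem~\ref{thm:lower} with $\eps=1/2$ gives
\[ D_{\beta,\ell}\ge\tau\ell L/4-\tau\ell L/8=\tau\ell_*L/256. \]

(b) Since $m$ is informative, both $k$ and $m$ are at most $\lambda^2n/\log n=o(n)$. Let $j=\lceil\ell\rceil$, so that $j\le2\ell\le\min\{k,m\}$. By \eqref{eq:profile}, $D_{\beta,\ell}\le\log(Z/Z_j)$.

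Take $\eta$ from Proposition~\ref{prop:upper} with $\eps=1$. If $j\le\eta m$, then $\E\log(Z/Z_j)\le2\tau jL$. If $j>\eta m$, we use $\E\log Z_j\ge0$ together with
\[ \E\log Z\le mL+2bm\sqrt{mL}\le3\tau mL\le3\tau jL/\eta. \]
By (G3) and a union bound, with high probability $\log Z$ and all these $\log Z_j$ are within $4bm\sqrt{\log n}\le4\tau\sqrt{mL\log n}$ of their means. The claim follows because $j\le\sqrt{dm\log n}$ and $d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ogp}]
The hypotheses give $\ell_*\to\infty$ and $k,m=o(n)$. For $S\subseteq S_m$ let $E(S)=\max_{v\in S}v^\top Yv$. Choose $\beta=m\beta_c$, so that $\tau=m$. Then $\log\sum_{v\in S}e^{\beta v^\top Yv}$ differs from $\beta E(S)$ by at most $\log N\le mL=o(\tau\ell_*L)$.

Define $A$ and $B$ using $\ell=\ell_*/32$. Corollary~\ref{cor:main}(a) gives, with high probability,
\[ \beta E(A)-\beta E(B)\ge\big(\tfrac1{256}-o(1)\big)\tau\ell_*L. \]
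Let $A'$ be the set of vectors at overlap $j=\lceil2\ell_*\rceil$. We have $L/2\le\Lambda(j)\le L$. By \eqref{eq:exact} and \eqref{eq:ident}, with high probability,
\[ \beta E(A')\ge\log Z-(2+o(1))\tau\ell_*L+4\tau\ell_*L,\qquad\beta E(B)\le\log Z+\tfrac1{256}\tau\ell_*L. \]
Hence $r:=\min\{E(A),E(A')\}>E(B)$. The $m$-OGP holds at level $r$ with $\zeta_1=\lceil\ell\rceil-1$ and $\zeta_2=\lfloor2\ell\rfloor+1$.
\end{proof}

\appendix
\section{Additional Proofs}

\subsection{Proof of Theorem~\ref{thm:vary}}

We use one bottleneck for all temperatures, as Chen, Mossel and Zadik \cite{CMZ} do for planted clique. Let
\[ \mathcal B:=\{(v,\beta):v\ne0,\ \ell(\|v\|_0)\le\ip{v,x}\le2\ell(\|v\|_0)\}. \]

\emph{The chain exits through $\mathcal B$.} The function $\ell(m)$ is increasing on $[1,n]$, the ratio $\ell(m)/\sqrt m$ is decreasing, and $\ell(1)\to\infty$. Suppose one step leads from $\mathcal A$ to a vector of sparsity $m'\ge1$. The previous sparsity was at most $m'+2\le3m'$. So the new overlap is at most $\sqrt3\,\ell(m')+2\le2\ell(m')$ for large $n$.

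\emph{The set $\mathcal B$ has small mass.} Let $L_0=\log(en/d)$. Suppose $\mathcal B$ contains a vector of sparsity $m$. Then $\ell_*/32\le m$, so $m\ge dL/32^2$ and $\ell_*\ge dL/32$.
\begin{itemize}
\item If $L\ge L_0/2$, then $\ell_*L\ge dL_0^2/128$.
\item If $L<L_0/2$, then $m/d=e^{L_0-L}>e^{L_0/2}$, so $\ell_*L\ge\sqrt{dm}\ge de^{L_0/4}\ge dL_0^2/32$.
\end{itemize}
Also $dL_0^2=\Omega(\log^2n)$, since $1\le d\le n$. We may therefore apply Corollary~\ref{cor:main}(a) with a union bound over all such $m$ and all $\beta\in\mathcal T$. With high probability, $D_{\beta,\ell(m)}\ge c\,dL_0^2$ for all of them. This event does not involve $w$. For each fixed pair $(m,\beta)$, the measure $\pi$ is proportional to $\mu_\beta$. Summing over the pairs gives $\pi(\mathcal B)\le e^{-c\,dL_0^2}\pi(\mathcal A)$.

\emph{Conclusion.} The stationary chain visits $\mathcal B$ at one of the times $1,\dots,t$ with probability at most $t\pi(\mathcal B)$. On $\mathcal A$ we have $\pi_0\le M\pi/\pi(\mathcal A)$. Hence $\Pr\{T\le t\}\le\pi_0(\mathcal A^c)+Mt\,\pi(\mathcal B)/\pi(\mathcal A)$.\qed

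\subsection{Proof of Proposition~\ref{prop:cold}}

Call a swap $v\to v-e_i+e_j$ \emph{ascending} if $i\in v\setminus x$, $j\in x\setminus v$, and the swap increases $G(\cdot)$ by at least $\sqrt m$. The chain proposes a uniformly random swap. It rejects the proposal unless the swap or its reverse is ascending, and otherwise it applies the Metropolis rule. This chain is local and reversible for $\mu_\beta$. An ascending swap is always accepted. Its reverse is accepted with probability at most $e^{-\beta\sqrt{m/n}}\le n^{-5}$.

The initial state is independent of $G$, and with high probability its overlap is at most $\min\{k,m\}/4$. Condition on such a state. Let $v$ be one of the at most $n^{2\ell}$ states reachable from it by fewer than $\ell$ swaps. Then $|v\setminus x|\ge m/2$ and $|x\setminus v|\ge k/2$.

The average of $G(v)-G(v-e_i)=2(Gv)_i-G_{ii}$ over $i\in v\setminus x$ is a centered Gaussian of variance $O(1)$. So, except with probability $e^{-\Omega(m)}$, some $i\in v\setminus x$ has $G(v)-G(v-e_i)\le\sqrt m$. This index $i$ can be chosen from the entries of $G$ on $v\times v$. Given those entries, the variables
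\[ G(v-e_i+e_j)-G(v-e_i),\qquad j\in x\setminus v, \]
are independent $\mathcal N(0,4m-2)$. One of them exceeds $2\sqrt m$ except with probability $e^{-\Omega(k)}$. Since $\ell\log n=o(\min\{k,m\})$, a union bound shows that with high probability every such $v$ has an ascending swap.

On this event, each step makes an ascending swap with probability at least $n^{-2}$, until either $\ell$ ascending swaps or one reverse swap has been made. This takes expected time at most $\ell n^2\le n^3$, so it happens within $n^4$ steps with probability at least $1-1/n$. A reverse swap occurs within $n^4$ steps with probability at most $1/n$. Each ascending swap raises the overlap by one, which completes the proof.\qed

\end{document}
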